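\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\ins}[1]{\mathtt{#1}}
\newcommand{\lm}{{\vdash}}
\newcommand{\rmk}{{\dashv}}
\newcommand{\co}{\mathsf{o}}
\newcommand{\cd}{\mathsf{d}}
\newcommand{\cn}{\mathsf{n}}
\newcommand{\cp}{\mathsf{p}}
\newcommand{\cs}{\mathsf{s}}

\begin{document}
\title{Permitting Contexts in Parallel Rewriting: Length Two Is Decidable, Length Three Is Universal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Permitting Contexts in Parallel Rewriting}
\institute{}
\maketitle

\begin{abstract}
We study ET0L systems whose tables are guarded by permitting words, which must occur in the current sentential form, and by forbidding words, which must not. Forbidding words of length two are known to make these systems computationally complete. We settle the remaining case, in which only letters can be forbidden. With permitting words of length at most two, emptiness and membership are decidable, even in the presence of erasing productions. With permitting words of length three, every recursively enumerable language is generated. Without erasing productions, no length suffices to generate all context-sensitive languages. The upper bounds carry the pruning and boosting of token trajectories from immediate observation Petri nets over to strings. We use them to prove that random context ET0L systems are strictly weaker than programmed grammars with appearance checking, and that semi-conditional grammars of degree $(2,0)$ are not computationally complete.
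\end{abstract}

\section{Introduction}

We classify \emph{conditional ET0L systems}, a model of parallel rewriting in which a step is allowed or blocked according to the factors of the current word.

An ET0L system has finitely many tables of context-free productions. A step picks a table and rewrites all letters of the current word at once \cite{RS80}. Von Solms, alone and with Rozenberg, added context conditions \cite{vS76,RvS78}: a table may be used only if certain \emph{permitting} letters occur in the word and certain \emph{forbidding} letters do not. Later work allowed words in place of letters (see \cite{MS05}). A system has \emph{degree} $(i,j)$ if its permitting words have length at most $i$ and its forbidding words have length at most $j$.

The effect of forbidding words is well understood. Meduna and \v{S}vec showed that forbidding letters add nothing to ET0L systems. Forbidding words of length two already give all recursively enumerable languages, and all context-sensitive languages if erasing productions are excluded \cite{MS03}.

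Much less is known about permitting words. Degree $(1,1)$ gives the \emph{random context ET0L languages}, which also arise from recurrent programmed grammars and from several kinds of cooperating grammar systems. They are generated by programmed grammars with appearance checking, and it is an old question whether this inclusion is proper \cite{vS76,DP89,BCHV04}. Meduna and \v{S}vec ask for the power of degrees $(1,1)$ and $(2,1)$, for systems with one condition per production, and in particular whether degree $(2,1)$ is as strong as degree $(1,2)$ \cite{MS05}. To the best of our knowledge these questions have remained open.

There is a similar gap in sequential rewriting. The semi-conditional grammars of P\u{a}un attach one permitting and one forbidding word to each context-free rule \cite{Pau85}. With erasing rules, degree $(1,1)$ is computationally complete and degree $(1,0)$ is not, and Masopust lists the degrees $(i,0)$ with $i\geq 2$ as open \cite{Mas10}. Gazdag and Tichler proved that \emph{without} erasing rules these grammars do not generate all context-sensitive languages \cite{GT17}.

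In this paper we determine which degrees of conditional ET0L systems are computationally complete: exactly those with $i\geq 3$ or $j\geq 2$. For all other degrees, emptiness and membership are decidable, and consecutive word lengths in a language differ by at most a constant factor. Without erasing productions the same holds for all degrees $(i,1)$. As applications, we separate random context ET0L systems from programmed grammars, show that semi-conditional grammars of degree $(2,0)$ generate only recursive languages, and answer a question of \cite{Mas10} on cooperating permitting grammars.

Our method comes from the analysis of immediate observation Petri nets by Esparza, Raskin and Weil-Kennedy \cite{ERW19}, which was extended to branching nets in \cite{RWE20}. They follow every token along its own \emph{trajectory}, group trajectories into \emph{bunches}, and describe a bunch by the first and last moments at which it visits each place. A run can then be \emph{pruned} to a small one, and \emph{boosted} again by copying trajectories. We regard the letters of a word as tokens, and a permitting condition as an observation. The new difficulty is that a permitting word observes adjacency, which an added letter destroys, and that erasing makes letters adjacent that started far apart. We overcome it by keeping from each bunch the trajectory that \emph{vanishes first}, and by inserting material only between two copies of a letter that outlives it.

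Copying arguments combined with well-quasi-orders have been used before for sequential permitting grammars without erasing rules, by Ewert and van der Walt \cite{EW02} and in \cite{GT17}. The order we need is a variant of the priority embedding of Haase, Schmitz and Schnoebelen \cite{HSS14}. In our setting the priorities are not part of the model, but are read off from a derivation.

\section{Preliminaries}

\paragraph{Words.}
The empty word is $\eps$, and $|x|$ is the length of $x$. A word $u$ is a \emph{factor} of $x$ if $x=vuw$ for some words $v,w$.

\paragraph{Well-quasi-orders.}
A quasi-order $\leq$ is a \emph{well-quasi-order} (wqo) if every infinite sequence $x_1,x_2,\ldots$ has indices $i<j$ with $x_i\leq x_j$. Subsets, finite products and finite disjoint unions of wqos are wqos. Every subset $X$ of a wqo has a finite \emph{basis}, i.e., a finite set $X_0\subseteq X$ such that each element of $X$ is above an element of $X_0$. By Higman's lemma \cite{Hig52}, the finite sequences over a wqo form a wqo, where one sequence is below another if it is componentwise below a subsequence of the other.

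\paragraph{Counter machines.}
A \emph{counter machine} is a finite graph with an initial and a final state. Its edges carry instructions $\ins{inc}(x)$, $\ins{dec}(x)$, $\ins{zero}(x)$ and $\ins{out}(a)$, where $x$ is a counter and $a$ is a letter. A decrement blocks if the counter is zero, and a zero test blocks if it is not. The language $L(M)$ of a machine $M$ consists of the outputs of the runs from the initial to the final state that start and end with all counters zero. Every recursively enumerable language is of this form: the machine outputs an arbitrary word while storing its code, and then runs a recognizer \cite{Min67}.

\section{A Primer on Conditional ET0L Systems}

\begin{definition}
A \emph{conditional ET0L system}, or just \emph{system}, consists of an alphabet $V$, a terminal alphabet $\Sigma\subseteq V$, an axiom $S\in V$, and finitely many \emph{tables}. A table consists of a finite set of productions $a\to u$, with $a\in V$ and $u\in V^*$, and two finite sets of nonempty words, called \emph{permitting} and \emph{forbidding}.

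We write $x\Rightarrow y$ if for some table all permitting words are factors of $x$, no forbidding word is a factor of $x$, and $y$ results from $x$ by rewriting every letter with a production of the table. The language of a system $G$ is $L(G)=\{w\in\Sigma^*\mid S\Rightarrow^* w\}$. A word is \emph{productive} if it derives some word of $\Sigma^*$. The system is \emph{propagating} if it has no production $a\to\eps$.
\end{definition}

Different occurrences of a letter may use different productions. A table that has no production for a letter cannot be applied to a word containing that letter. The usual variations of the definition do not affect our results.

\begin{fact}\label{fact:conv}
Each of the following transformations preserves the language, does not increase the degree, and keeps a propagating system propagating.
\begin{enumerate}
\item Forbidding letters can be removed, by deleting their productions from the table.
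\item Tables can be made total, by sending every letter without a production to a new nonterminal that only rewrites to itself.
\item Conditions attached to single productions, as in \cite{MS03,MS05}, can be moved to tables. Take one table for each subset of an original table, guarded by all conditions of its productions.
\end{enumerate}
\end{fact}

\begin{example}\label{ex:dec}
Apply a table with productions $x\to x$ and $x\to\bar{x}$, and then a table with permitting word $\bar{x}$ and production $\bar{x}\to\eps$. Both tables keep all other letters. Together they remove at least one occurrence of $x$. They may remove more, because whatever one occurrence does, the others can do too. The question is whether observing adjacent letters can make up for this lack of control.
\end{example}

The following theorem gives the answer.

\begin{theorem}[Classification]\label{thm:main}
Let $i,j\geq 0$.
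\begin{enumerate}
\item Systems of degree $(i,j)$ generate all recursively enumerable languages if and only if $i\geq 3$ or $j\geq 2$. For the other degrees, emptiness and membership are decidable.
\item Propagating systems of degree $(i,j)$ generate all context-sensitive languages without the empty word if and only if $j\geq 2$. For the other degrees, emptiness is decidable.
\end{enumerate}
\end{theorem}

The case $j\geq 2$ is known. By \cite{MS03} and Fact~\ref{fact:conv}(3), systems of degree $(0,2)$ generate all recursively enumerable languages, and propagating ones generate all context-sensitive languages without the empty word. The rest of the theorem is proved in Sections~\ref{sec:three} to~\ref{sec:lengths}.

\section{Permitting Words of Length Three}\label{sec:three}

We show that systems of degree $(3,0)$ can simulate counter machines. The only decrement at our disposal is the one of Example~\ref{ex:dec}, which may lose tokens. As is customary for lossy machines \cite{Sch10}, we run the machine on a fixed budget of tokens, so that every loss lowers the total for good. The new ingredient is a procedure which certifies at the end that no token is missing.

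Fix a counter machine $M$ with output alphabet $\Sigma$. Its \emph{implementation} is the following system $G_M$.

\medskip\noindent\textbf{Letters of $G_M$.} Besides the terminals $\Sigma$, there are:
\begin{itemize}
\item a \emph{control letter} for each node of the program given below;
\item \emph{tokens} $x$ and $\bar{x}$ for each counter $x$ of $M$ and for two new counters $y,z$;
\item two markers $\lm,\rmk$ and five \emph{cell letters} $\co,\cd,\cn,\cp,\cs$, standing for open, doomed, new, previous and seen.
\end{itemize}
Between the first and the last step, a sentential form has the shape $w\,q\,\gamma\,\lm\,\sigma\,\rmk$. Here $w\in\Sigma^*$, $q$ is a control letter, $\gamma$ is a word of tokens and $\sigma$ is a word of cells. The value of counter $x$ is the number of tokens $x$.

\medskip\noindent\textbf{Tables of $G_M$.} The tables are the edges of a program graph. By default, the table of an edge from $q$ to $q'$ has no conditions, has $q\to q'$ as its only production for control letters, and has $a\to a$ for every other letter $a$. The instructions change this default as follows.
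\begin{itemize}
\item $\ins{out}(a)$ uses $q\to aq'$, and $\ins{inc}(x)$ uses $q\to q'x$.
\item $\ins{zero}(x)$ has no production for $x$.
\item $\ins{dec}(x)$ consists of two consecutive edges with the tables of Example~\ref{ex:dec}.
\item $\ins{see}(u)$ has the permitting word $u$.
\item $\ins{do}(\ldots)$ replaces the productions of the listed letters by the listed ones.
\end{itemize}

\noindent\textbf{Program of $G_M$.} The axiom is a control letter, and the first table rewrites it to $q\,\lm\,\rmk$, where $q$ is the entry of the following program.
\begin{enumerate}
\item \emph{Allocation.} Repeat one or more times: $\ins{inc}(z)$; $\ins{do}(\lm\to\lm\co)$.
\item \emph{Simulation.} Run $M$ from its initial to its final state. Replace each $\ins{inc}(x)$ by $\ins{dec}(z);\ins{inc}(x)$ and each $\ins{dec}(x)$ by $\ins{dec}(x);\ins{inc}(z)$.
\item \emph{Check.} Repeat the following \emph{round} zero or more times.
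\begin{enumerate}
\item $\ins{dec}(z)$; $\ins{do}(\co\to\co\mid\cd)$.
\item $\ins{dec}(z)$; $\ins{inc}(y)$; $\ins{do}(\co\to\co\mid\cn)$; $\ins{see}(\lm\cd\cn)$.
\item Repeat zero or more times:\\
$\ins{dec}(z)$; $\ins{inc}(y)$; $\ins{do}(\cp\to\cs,\ \cn\to\cp,\ \co\to\co\mid\cn)$; $\ins{see}(\cp\cn)$.
\item $\ins{see}(\cn\rmk)$; $\ins{do}(\cd\to\eps,\ \cn\to\co,\ \cp\to\co,\ \cs\to\co,\ z\to\eps,\ y\to z)$.
\end{enumerate}
\item \emph{Exit.} $\ins{dec}(z)$; $\ins{see}(\lm\co\rmk)$. A last table erases the control letter of this point, the tokens, the markers and the cells.
\end{enumerate}

Before the last table there is exactly one control letter, so a derivation follows the program. After it only terminals remain, and no table changes them.

In the intended execution, a round walks through the cells from left to right, pays one token for each, and finally removes one cell and one token. A round can also cheat by marking many cells at once. The next lemma shows that a surplus of cells over tokens survives every such attempt.

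\begin{lemma}\label{lem:round}
Consider a round that starts with $m$ cells, all open, with $f$ tokens $z$ and with no token $y$. Suppose that it ends with $m'$ cells and $f'$ tokens $z$. If $m>f$, then $m'>f'$. Moreover, if $m=f\geq 2$, then some execution of the round ends with $m'=f'=m-1$.
\end{lemma}
\begin{proof}
Let $r\geq 2$ be the number of instructions $\ins{dec}(z)$ in the round. Each removes at least one token, so $r\leq f$. All but the first are followed by $\ins{inc}(y)$, so $f'=r-1$.

No cell is created or erased before the last table of the round, so we can number the cells $1,\ldots,m$. For $1\leq t\leq r$, let $C_t$ be the set of cells that stop being open in the $\ins{do}$ instruction following the $t$-th decrement. These sets are pairwise disjoint. The permitting words guarantee that:
\begin{itemize}
\item $1\in C_1$ and $2\in C_2$, by (b);
\item for $3\leq t\leq r$, some cell of $C_{t-1}$ is directly followed by a cell of $C_t$, by (c);
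\item $m\in C_r$, by (d).
\end{itemize}
So $C_2,\ldots,C_r$ are nonempty. Only the cells of $C_1$ are erased, and hence $m'\geq r-1$.

Suppose that $m'=r-1$. Then each of $C_2,\ldots,C_r$ is a singleton. The first item gives $C_2=\{2\}$, the second gives $C_t=\{t\}$ by induction, and the third gives $m=r$. If $m>f$, this contradicts $r\leq f$, and therefore $m'>r-1=f'$.

For the last claim take $r=m$ and $C_t=\{t\}$, and let every decrement remove one token. \qed
\end{proof}

\begin{theorem}\label{thm:three}
$L(G_M)=L(M)$. So every recursively enumerable language is generated by a system of degree $(3,0)$.
\end{theorem}
\begin{proof}
Let $w\in L(M)$, and let $N\geq 1$ bound the sum of the counters in a run that outputs $w$. Allocate $N$ tokens and cells, and simulate the run with exact decrements. The check then starts with $m=f=N$. By Lemma~\ref{lem:round} it can reach $m=f=1$, and the exit succeeds.

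Conversely, consider a derivation of $w\in\Sigma^*$ that allocates $N$ tokens and cells. The exit needs exactly one cell and at least one token $z$. Every round ends with all cells open and no token $y$, so Lemma~\ref{lem:round} applies to all rounds. Hence the check starts with at least $N$ tokens $z$.

The simulation starts with $N$ tokens. No simulated instruction increases the total number of tokens, and the total decreases whenever a decrement removes more than one. So all decrements of the simulation were exact, and it ended with the counters of $M$ at zero. It is therefore a run of $M$ with output $w$. \qed
\end{proof}

\begin{remark}
Each table of $G_M$ has at most one permitting word, which can be attached to the production of the control letter. So Theorem~\ref{thm:three} also holds with one condition per production. Only two permitting words have length three.
\end{remark}

\section{The Pruning Theorem}\label{sec:pruning}

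This section establishes the property from which all our upper bounds follow. We state it first and prove it in Section~\ref{sec:proof}.

\begin{definition}
A system is \emph{tame} if it has degree $(2,1)$, or if it is propagating and has degree $(i,1)$ for some $i\geq 2$. Its \emph{width} is $\kappa=1$ in the first case, and $\kappa=i-1$ otherwise.
\end{definition}

In both cases the permitting words have length at most $\kappa+1$. By Fact~\ref{fact:conv}(1), we assume from now on that a tame system has no forbidding words. A \emph{block} is a word of length $\kappa$. Every word is uniquely a sequence of blocks followed by a \emph{tail} of length less than $\kappa$. For degree $(2,1)$, the blocks are just the letters and the tail is empty.

\begin{definition}
Let $\prec$ be a linear order on blocks. An \emph{insertion} replaces one block $b$ in a sequence of blocks by $b\,b_1\cdots b_k\,b$, where $k\geq 0$ and $b_1,\ldots,b_k\preceq b$. We write $x\sqsubseteq_\prec y$ if $x$ and $y$ have the same tail and the same set of blocks, and the block sequence of $y$ results from that of $x$ by finitely many insertions.
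\end{definition}

Informally, the theorem says that a productive word can be pruned to a short word whose derivation serves for everything above it.

\begin{theorem}[Pruning Theorem]\label{thm:pruning}
For every tame system there is a number $K$ with the following property. For every productive word $x$ there are a linear order $\prec$ and a word $x'\sqsubseteq_\prec x$ with $|x'|\leq K$, such that every $y$ with $x'\sqsubseteq_\prec y$ derives a terminal word in at most $K$ steps. In particular, so does $x$.
\end{theorem}

\begin{example}\label{ex:order}
Let $V=\{0,1,a,b,c\}$ and $\Sigma=\{0,1\}$. One table erases $a$. A second table has the permitting word $0c$ and erases $b$ and $c$. Both keep all other letters. Then $0acb1\Rightarrow 0cb1\Rightarrow 01$. For the order $a\prec b\prec c\prec 0\prec 1$, insertions lead for instance to $0\,aa\,cabc\,b\,1$, which derives $01$ with the same two tables. The order matters: replacing $a$ by $aba$ gives $0abacb1$, which is not productive because the factor $0c$ never appears.
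\end{example}

\begin{example}[A system for which the theorem fails]
Start the check of $G_M$ with $m$ cells and $m$ tokens $z$. This word is productive. The proof of Lemma~\ref{lem:round} shows that a round which ends without a surplus of cells removes exactly one cell. So $m-1$ rounds are necessary, and no bound $K$ exists.
\end{example}

\subsection{Trajectories, Histories, Bunches}

A table rewrites the letters of a word independently of each other, so we can follow every factor separately. We adapt the terminology of \cite{ERW19}.

\begin{definition}
Fix a sequence $T_1,\ldots,T_\ell$ of tables. A \emph{trajectory} is a sequence of words $\tau(0),\ldots,\tau(\ell)$ in which $\tau(t)$ results from $\tau(t-1)$ by rewriting every letter with a production of $T_t$. Conditions are ignored.

A \emph{history} of \emph{length} $\ell$ is a sequence $H=(\tau_1,\ldots,\tau_m)$ of trajectories for the same tables. We write $H(t)=\tau_1(t)\cdots\tau_m(t)$. It is a history \emph{of $x$} if $\tau_1(0),\ldots,\tau_m(0)$ are the blocks of $x$ followed by its tail. It is \emph{successful} if $H(\ell)\in\Sigma^*$ and, for $1\leq t\leq\ell$, all permitting words of $T_t$ are factors of $H(t-1)$.
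\end{definition}

By definition, $x$ derives a terminal word in $\ell$ steps if and only if it has a successful history of length $\ell$. A trajectory that becomes empty stays empty. The only consequence of tameness that we use, besides the bound on permitting words, is the following.

\begin{fact}\label{fact:long}
If a trajectory $\tau$ of a tame system starts in a block, then for every $t$ either $\tau(t)=\eps$ or $|\tau(t)|\geq\kappa$.
\end{fact}

This is trivial for $\kappa=1$, and in a propagating system trajectories never get shorter.

\begin{definition}
Let $H$ be a history of $x$ and let $b$ be a block of $x$. The \emph{bunch} of $b$ is the set of trajectories of $H$ that start in $b$. We let $f(b)$ denote the first moment at which some trajectory of the bunch is empty, with $f(b)=\infty$ if there is no such moment. A linear order $\prec$ on blocks is \emph{adapted} to $H$ if $b\prec b'$ implies $f(b)\leq f(b')$ for all blocks $b,b'$ of $x$.
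\end{definition}

Every history has an adapted order: sort the blocks of $x$ by $f$, and place the other blocks anywhere. In Example~\ref{ex:order} we have $f(a)=1$, $f(b)=f(c)=2$ and $f(0)=f(1)=\infty$, so the order given there is adapted.

\subsection{Boosting Histories}

We now show that insertions along an adapted order do not disturb a derivation.

\begin{lemma}\label{lem:boost}
Let $H$ be a successful history of $x$ in a tame system, and let $\prec$ be adapted to $H$. If $x\sqsubseteq_\prec y$, then $y$ has a successful history of the same length.
\end{lemma}
\begin{proof}
We treat a single insertion, and build a successful history $H'$ with the same tables and the same \emph{set} of trajectories as $H$. Then $f$ does not change, $\prec$ is adapted to $H'$, and the lemma follows by induction on the number of insertions.

Suppose that an occurrence of the block $b$, with trajectory $\tau$, is replaced by $b\,b_1\cdots b_k\,b$. Each $b_j$ is a block of $y$, and hence of $x$. Choose a trajectory $\varphi_j$ in the bunch of $b_j$ that is empty from moment $f(b_j)$ on; if $f(b_j)=\infty$, choose any trajectory of the bunch. Let $H'$ be obtained from $H$ by replacing this occurrence of $\tau$ with
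\[
\tau,\ \varphi_1,\ \ldots,\ \varphi_k,\ \tau .
\]
The last word of $H'$ is terminal, because all its trajectories come from $H$. It remains to show that, for every $t$, each factor of $H(t)$ of length at most $\kappa+1$ is a factor of $H'(t)$. Write
\[
H(t)=u\,\tau(t)\,v
\qquad\text{and}\qquad
H'(t)=u\,\tau(t)\,\varphi_1(t)\cdots\varphi_k(t)\,\tau(t)\,v .
\]

\noindent\emph{Case 1: $\tau(t)=\eps$.} Then $f(b)\leq t$. Since $b_j\preceq b$ and the order is adapted, we get $f(b_j)\leq t$, and so $\varphi_j(t)=\eps$ for all $j$. Hence $H'(t)=H(t)$.

\smallskip
\noindent\emph{Case 2: $\tau(t)\neq\eps$.} By Fact~\ref{fact:long} we have $|\tau(t)|\geq\kappa$. An occurrence of a factor that overlaps both $u$ and $v$ therefore has length at least $\kappa+2$. Every shorter factor of $H(t)$ lies within $u\,\tau(t)$ or within $\tau(t)\,v$, and both words are factors of $H'(t)$. \qed
\end{proof}

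\subsection{Proof of the Pruning Theorem}\label{sec:proof}

We need that insertions are flexible enough to leave no infinite antichain. The argument is the usual one for priority embeddings \cite{HSS14}.

\begin{lemma}\label{lem:wqo}
For every linear order $\prec$ on blocks, $\sqsubseteq_\prec$ is a wqo.
\end{lemma}
\begin{proof}
There are finitely many tails and sets of blocks. So it suffices to show, for every finite linearly ordered set $B$, that reachability by insertions is a wqo on $B^*$. We use induction on $|B|$, the case $B=\emptyset$ being trivial.

Let $c$ be the largest element of $B$, and let $A=B\setminus\{c\}$. The words without $c$ are well-quasi-ordered by the induction hypothesis. Every other word has a unique decomposition $u_0\,c\,u_1\,c\cdots c\,u_r$ with $r\geq 1$ and $u_0,\ldots,u_r\in A^*$. Assign to it the triple
\[
\bigl(u_0,\ (u_1,\ldots,u_{r-1}),\ u_r\bigr).
\]
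By the induction hypothesis and Higman's lemma, these triples are well-quasi-ordered.

Suppose that the triple of one word is below the triple of another. First enlarge each $u_i$ of the first word to its image in the second, using insertions over $A$. Then add each missing inner word $v$ by replacing the occurrence of $c$ at the right position with $c\,v\,c$. This is an insertion because $c$ is the largest element. We obtain the second word. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:pruning}]
For each of the finitely many linear orders $\prec$ on blocks, let $X_\prec$ be the set of words that have a successful history to which $\prec$ is adapted. By Lemma~\ref{lem:wqo}, $X_\prec$ has a finite basis with respect to $\sqsubseteq_\prec$. Fix such a history for each element of the basis. Let $K$ bound the lengths of all these words and histories, over all orders.

A productive word $x$ belongs to some $X_\prec$, and so $x'\sqsubseteq_\prec x$ for an element $x'$ of the basis of $X_\prec$. Applying Lemma~\ref{lem:boost} to the history of $x'$ shows that every $y$ with $x'\sqsubseteq_\prec y$ derives a terminal word in at most $K$ steps. \qed
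\end{proof}

\begin{remark}
The bound in the Pruning Theorem of \cite{ERW19} is polynomial, because a token can wait in a place from the first to the last visit of its bunch. In a parallel step no letter can wait, and $K$ has no primitive recursive bound in the size of the system, even for degree $(1,0)$. Indeed, take the instructions $\ins{inc}$, $\ins{dec}$, $\ins{zero}$ of Section~\ref{sec:three}, together with tables that erase arbitrary tokens. They simulate a lossy counter machine, and state reachability for such machines is not primitive recursive \cite{Sch10}.
\end{remark}

\section{Emptiness and Membership Are Decidable}\label{sec:dec}

The Pruning Theorem gives no value for $K$, but a backward search in the style of \cite{FS01} does not need one.

\begin{theorem}\label{thm:empty}
The productive words of a tame system form a regular language, and an automaton for it can be computed. In particular, emptiness is decidable for tame systems.
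\end{theorem}
\begin{proof}
Let $R_t$ be the set of words that derive a terminal word in at most $t$ steps. Then $R_0=\Sigma^*$, and $R_{t+1}$ is the union of $R_t$ with one set for each table. This set consists of the words that contain the permitting words of the table and can be rewritten into $R_t$ by its productions. It is the intersection of a regular language with the preimage of $R_t$ under a finite substitution. So all $R_t$ are effectively regular.

Compute $R_0,R_1,\ldots$ until $R_{t+1}=R_t$. This happens for some $t\leq K$ by Theorem~\ref{thm:pruning}, and then $R_t$ is the set of productive words. The language of the system is nonempty if and only if $R_t$ contains the axiom. \qed
\end{proof}

For membership, and again in the next section, we attach finite annotations to letters. Suppose that each letter has finitely many annotated versions, and that we have chosen some annotated versions of the productions of a table $T$. The \emph{lifts} of $T$ are the tables that have these productions, and one annotated version of each permitting word of $T$. There is one lift for each choice of these versions. An annotated word satisfies the conditions of some lift if and only if the underlying word satisfies the conditions of $T$. Lifting preserves tameness.

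\begin{theorem}\label{thm:member}
The languages of tame systems are effectively closed under intersection with regular languages. Hence membership is decidable for tame systems.
\end{theorem}
\begin{proof}
We use the standard triple construction. Let $G$ be tame, and let a regular language $R$ be given by a deterministic automaton with initial state $q_0$. Annotate letters as $(p,a,q)$, where $p,q$ are states. A production $a\to a_1\cdots a_k$ with $k\geq 1$ has all versions
\[
(p_0,a,p_k)\to(p_0,a_1,p_1)\cdots(p_{k-1},a_k,p_k),
\]
and a production $a\to\eps$ has the versions $(p,a,p)\to\eps$.

The system $G'$ consists of all lifts and two more tables. The first rewrites a new axiom to $(q_0,S,q)$, for any accepting state $q$. The second has the productions $(p,a,q)\to a$, for all $a\in\Sigma$ that lead from $p$ to $q$ in the automaton. Plain terminals have no productions.

Each annotated word derived in $G'$ is a sentential form of $G$, decorated with a sequence of states from $q_0$ to an accepting state. So $L(G')\subseteq L(G)\cap R$. Conversely, take a derivation of $w\in L(G)\cap R$. Annotate each occurrence of a letter with the states of the automaton before and after the factor of $w$ that it produces. This gives a derivation of $w$ in $G'$.

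To decide whether $w\in L(G)$, take $R=\{w\}$ and apply Theorem~\ref{thm:empty}. \qed
\end{proof}

\section{Word Lengths}\label{sec:lengths}

Decidability shows that tame systems miss some recursively enumerable languages. We now show that they also miss very simple ones.

\begin{theorem}\label{thm:gaps}
Let $G$ be a tame system with an infinite language. There is a constant $c$ such that, for every $m\geq 1$, some word of $L(G)$ has length between $m$ and $cm$.
\end{theorem}
\begin{proof}
Give every letter $a$ two versions $a^0$ and $a^1$. The versions of a production $a\to u$ are all productions $a^\beta\to u'$ in which $u'$ is an annotation of $u$, and $\beta=1$ if and only if $u'$ contains a letter with superscript $1$. Let $G'$ consist of all lifts, with axiom $S^1$ and terminals $a^1$ for $a\in\Sigma$.

Dropping the superscripts turns a derivation of $G'$ into one of $G$. Conversely, a derivation of a nonempty word in $G$ becomes a derivation in $G'$ if exactly the occurrences with a descendant in the final word get superscript $1$.

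The \emph{weight} of an annotated word is its number of letters with superscript $1$. Let $\rho\geq 1$ bound the lengths of the right-hand sides of all productions. A step never decreases the weight, and multiplies it by at most $\rho$. The weight of a terminal word is its length.

Take a derivation in $G'$ of a terminal word of length at least $m$. Its first word $x$ of weight at least $m$ has weight at most $\rho m$, and is productive. By Theorem~\ref{thm:pruning} applied to $G'$, the word $x$ derives a terminal word in at most $K$ steps. This word has length between $m$ and $\rho^{K+1}m$. \qed
\end{proof}

\begin{corollary}\label{cor:sparse}
No tame system generates $L_{\mathit{sq}}=\{a^{2^{2^n}}\mid n\geq 0\}$.
\end{corollary}

Since $L_{\mathit{sq}}$ is context-sensitive, Theorem~\ref{thm:main} follows from Corollary~\ref{cor:sparse}, Theorems~\ref{thm:three}, \ref{thm:empty} and~\ref{thm:member}, and the result of \cite{MS03} for $j\geq 2$. In particular, degree $(2,1)$ is strictly weaker than degree $(1,2)$, which answers the question of \cite{MS05}.

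\section{Application: Three Questions of Regulated Rewriting}

\subsubsection{Random context ET0L systems}
These are the systems of degree $(1,1)$. Their languages are generated by programmed grammars with appearance checking, and no erasing rules are needed if the system is propagating \cite{vS76,DP89}.

\begin{theorem}\label{thm:rc}
Random context ET0L systems are strictly weaker than programmed grammars with appearance checking, both with and without erasing productions.
\end{theorem}
\begin{proof}
A programmed grammar with appearance checking has a finite control, rewrites one occurrence of a nonterminal at a time, and can branch on the absence of a nonterminal. So it can produce any number $m$ of nonterminals, and store on them a fixed number of counters with values up to $m$, using one flag per counter on each nonterminal. It can then verify by repeated squaring that $m=2^{2^n}$ for some $n$, and finally turn every nonterminal into $a$. This grammar generates $L_{\mathit{sq}}$ without erasing. Now apply Corollary~\ref{cor:sparse}. \qed
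\end{proof}

\subsubsection{Semi-conditional grammars}
A semi-conditional grammar of degree $(2,0)$ has rules $(A\to\alpha,p)$, where $A\to\alpha$ is a context-free rule, possibly erasing, and $p$ is a word of length at most two. The rule rewrites $uAv$ to $u\alpha v$ if $p$ is a factor of $uAv$ \cite{Pau85,Mas10}.

\begin{theorem}\label{thm:sc}
Emptiness and membership are decidable for semi-conditional grammars of degree $(2,0)$ with erasing rules. No such grammar generates $L_{\mathit{sq}}$.
\end{theorem}
\begin{proof}
We build an equivalent system of degree $(2,0)$. For each rule $r=(A\to\alpha,p)$, add a marked letter $A_r$ and the following tables. All of them have $a\to a$ for every unmarked letter $a$, and have no productions for marked letters unless stated.
\begin{itemize}
\item A table with the additional production $A\to A_r$.
\item For every word $p'$ obtained from $p$ by replacing at most one $A$ with $A_r$, a table with the additional production $A_r\to\alpha$. It has the permitting word $p'$, or no condition if $p=\eps$.
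\end{itemize}
A step of the grammar is simulated by marking one occurrence and rewriting it.

Conversely, if the system marks some occurrences with $A_r$, then its next step rewrites all of them to $\alpha$, in the presence of some $p'$. The grammar can rewrite these occurrences one by one. It leaves the marked letter of the chosen occurrence of $p'$, if there is one, for last. Then $p$ is a factor before each of these steps.

The claims now follow from Theorems~\ref{thm:empty} and~\ref{thm:member} and Corollary~\ref{cor:sparse}. \qed
\end{proof}

\subsubsection{Cooperating permitting grammars}
A \emph{permitting CD grammar system} has finitely many components. Each is a set of non-erasing rules $(A\to\alpha,P)$, where $P$ is a set of nonterminals that must occur in the sentential form. In the \emph{terminal mode}, a component works until none of its rules applies, and then another one is chosen.

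If the rewritten occurrence does not count towards $P$, these systems generate exactly the random context languages \cite{CMV09}. These are the languages of non-erasing programmed grammars with appearance checking \cite{DP89}. Masopust asks for their power when the rewritten occurrence does count \cite{Mas10}.

\begin{theorem}\label{thm:cd}
If the rewritten occurrence counts, then permitting CD grammar systems in the terminal mode generate a proper subclass of the random context languages.
\end{theorem}
\begin{proof}
The inclusion follows from \cite{CMV09} by removing $A$ from $P$ in each rule $(A\to\alpha,P)$. For strictness we build an equivalent system of degree $(1,1)$, and use that $L_{\mathit{sq}}$ is a random context language by the proof of Theorem~\ref{thm:rc}.

The first step puts the name $k$ of a component in front of the axiom of the grammar system. Every table for component $k$ has $k$ as a permitting letter and keeps all letters of the grammar system. There are two kinds of tables.
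\begin{itemize}
\item For each rule $(A\to\alpha,P)$ of $k$, a table that keeps $k$ and has the additional production $A\to\alpha$ and the additional permitting letters $P$.
\item For each set $F$ of nonterminals that meets $P\cup\{A\}$ for every rule $(A\to\alpha,P)$ of $k$, a table with the forbidding letters $F$. It replaces $k$ by any component name or erases it.
\end{itemize}
A table of the first kind may rewrite several occurrences of $A$. This can be done one occurrence at a time, because each sees itself and the other letters of $P$ stay. A table of the second kind is applicable exactly when no rule of $k$ is. Selecting a component that makes no step has no effect. So the two languages coincide, and Corollary~\ref{cor:sparse} applies. \qed
\end{proof}

\section{Conclusion}

A permitting word of length two cannot tell a letter from two copies of it, provided that the material between the copies vanishes no later than they do. This gives a Pruning Theorem for parallel rewriting, and with it decidability. A permitting word of length three can see both sides of a letter, and together with erasing this yields all recursively enumerable languages. With the known results on forbidding words, this decides for every degree whether conditional ET0L systems are computationally complete.

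We have not settled the case of \emph{sequential} semi-conditional grammars with erasing rules and degree $(i,0)$ for $i\geq 3$. Our boosting argument does not apply to them. Neither does the construction of Section~\ref{sec:three}, because in a sequential grammar two cells can wait in the states $\cp$ and $\cn$, like the tokens of \cite{ERW19}, and pass any number of tests. The exact complexity of emptiness for degree $(2,1)$ is also open.

\end{document}
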